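# Observables and Their Supermultiplets in Topological Yang-Mills Theories and Topological Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine the local equivariant cohomology of topological Yang-Mills theory with $N$ shift supersymmetries, both on a fixed manifold and coupled to topological gravity. The number $N$, the spacetime, the bundle and the connected structure group are arbitrary, and the integrands may contain any derivatives of the fields. We decompose the whole space of gauge invariant local functionals into supermultiplets. It is a free module plus one explicit short multiplet for each cohomology class of the $N=1$ theory, and we compute these classes. This gives a basis of observables for every $N$. In particular it settles the completeness question left open by Constantinidis, Piguet and Spalenza.

## 1 Introduction

The observables of topological Yang-Mills (YM) theory are the cohomology classes of a shift supersymmetry acting on gauge invariant local functionals [1, 2, 3]. Boldo, Constantinidis, Gieres, Lefrançois and Piguet [4] analysed this problem in Horne's superspace [5]. They showed that every non-trivial solution comes from a Donaldson-Witten polynomial. Their result concerns one supersymmetry generator, and integrands built from the basic differential forms by exterior products and exterior derivatives, in unspecified dimension. A general local functional, such as the YM action, is not of this type.

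Several related results are known. Delduc, Maggiore, Piguet and Wolf [6] had treated arbitrary derivatives for non-integrated polynomials and one generator. Equivariant cohomology with two generators was developed, and compared with the ordinary one, in [7, 8]. Constantinidis, Piguet and Spalenza [9] extended [4] to $N$ generators, for compact groups and again for polynomials in forms. They defined an $N$-equivariant cohomology and constructed classes in it, but stated in their conclusion that they had no proof of completeness for this cohomology. For topological gravity, observables were constructed from characteristic forms in [10, 11]. Reference [11] discusses their completeness in the Lorentz connection sector by carrying over the result of [4]. On general manifolds, Ferreiro Pérez [12] constructed local classes on the spaces of connections and of metrics, and proved that some of them are non-trivial.

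The present work goes beyond these results in three respects.

1. We compute the $N$-equivariant cohomology exactly, proving both completeness and linear independence. We do so for all local functionals on any manifold, with no reductivity assumption on the group.
2. We determine the structure of *all* gauge invariant functionals as a module over the supersymmetry algebra. The observables can be read off from this decomposition.
3. We obtain the same results when the theory is coupled to topological gravity, in any dimension.

Some of our tools are borrowed. The action of vector fields of the odd coordinates is taken from [7, 13]. Our freeness criterion is a version, for infinite-dimensional modules, of a known one for exterior algebras [14]. The covariant Poincaré lemma is of the kind found in [15, 16], and the doublet argument of section 3.4 is that of [6]. We prove these tools in the form in which we need them.

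Section 2 describes the models and their symmetries. Section 3 states the main theorem, reduces it to $N=1$ and solves that case. Section 4 contains examples and a comparison with [4, 9]. The more technical proofs are collected in an appendix. All results are classical and off-shell.

## 2 Symmetries

### 2.1 Superspace

Let $M$ be a connected oriented manifold of dimension $n\ge1$ without boundary. Let $G$ be a connected Lie group and $P\to M$ a principal $G$-bundle. We consider two models, each given by a basic field $b$ and a gauge algebra $\mathfrak a$.

* **YM model.** The field $b=a$ is a connection on $P$, and $\mathfrak a$ consists of the sections of ${\rm ad}P$. An element $c\in\mathfrak a$ acts by $\delta_ca=-D_ac$.
* **Gravitational model.** The field $b=(g,a)$ consists of a Riemannian metric and a connection, and $\mathfrak a$ consists of all $G$-invariant vector fields on $P$. The action $\delta_c$ is minus the Lie derivative. Pure gravity is the case $G=\{1\}$.

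We write $\bar c$ for the projection of $c$ to $M$, so that $\bar c=0$ in the YM model. In the gravitational model, the sign of the bracket on $\mathfrak a$ is chosen so as to extend that of ${\rm ad}P$.

We add odd coordinates $\theta^1,\dots,\theta^N$ of SUSY-number $-1$. The field $b$ becomes a superfield $B(x,\theta)$. It is accompanied by an $\mathfrak a$-valued connection $d\theta^IA_I(x,\theta)$ in the odd directions, and by an $\mathfrak a$-valued ghost $C(x,\theta)$. The generators $Q_I$ act on the component fields through $\partial_I=\partial/\partial\theta^I$. They generate the exterior algebra
$$\Lambda=\Lambda(Q_1,\dots,Q_N),$$
whose maximal ideal $(Q_1,\dots,Q_N)$ we denote by $\mathfrak m$. As in [4], signs are governed by the sum of form degree, ghost-number and SUSY-number, and all brackets are graded.

### 2.2 BRST formalism

The supergauge transformations are encoded in the nilpotent operator
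$$\mathcal SB=\delta_CB,\qquad \mathcal SA_I=-\partial_IC-[A_I,C],\qquad \mathcal SC=-\tfrac12[C,C]. \tag{2.1}$$

A *local form* is a differential form on $M$ that depends polynomially on the component fields and finitely many of their derivatives. Its coefficients are smooth in $x$ and, in the gravitational model, in the undifferentiated metric. A *local functional of degree $p$* is a local $p$-form modulo $d$ of local forms. We set
$$\mathcal L_N=\{\text{local functionals }\Delta\text{ of degree }p\text{ and ghost-number }0\ :\ \mathcal S\Delta=0\}. \tag{2.2}$$
The degree $p$ is fixed throughout. In the YM model it may be any integer $0\le p\le n$. In the gravitational model we take $p=n$, since diffeomorphisms move lower-dimensional cycles. The space $\mathcal L_N$ is a $\Lambda$-module, graded by the SUSY-number $s$.

### 2.3 Transformations of the odd coordinates

Equations (2.1) involve only the exterior derivative in $\theta$, the bracket and the gauge action. They are therefore natural under maps of the odd coordinates. We use three consequences.

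**(a)** A vector field $v=v^I(\theta)\partial_I$ acts on $B$, $d\theta^IA_I$ and $C$ by the Lie derivative. This defines a derivation $Q_v$ of local forms, with $[Q_v,d]=[Q_v,\mathcal S]=0$ and $[Q_v,Q_{v'}]=\pm Q_{[v,v']}$. Hence $Q_v$ acts on $\mathcal L_N$.

**(b)** The group $GL(N)$ acts on $\mathcal L_N$ by linear substitutions on the indices $I$. This action is polynomial in the matrix entries.

**(c)** Let $\varepsilon^I$ be commuting parameters. Restricting the superfields to the line $\theta^I=\varepsilon^I\theta$ gives a set of $N=1$ superfields. We substitute them into a functional $w\in\mathcal L_1$ of SUSY-number $k$ and obtain
$$w(\varepsilon)=\varepsilon^{I_1}\cdots\varepsilon^{I_k}\,w_{I_1\dots I_k},\qquad w_{I_1\dots I_k}\in\mathcal L_N. \tag{2.3}$$
The coefficients form a symmetric $GL(N)$ tensor. If $Q$ is the $N=1$ generator, then
$$Q_\varepsilon\,w(\varepsilon)=(Qw)(\varepsilon),\qquad Q_\varepsilon\equiv\varepsilon^IQ_I. \tag{2.4}$$

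### 2.4 The Wess-Zumino gauge for $N=1$

For $N=1$, let $b,\chi,c$ be the lowest components of $B,A_\theta,C$. Following [4], we replace their partners by
$$\Psi=Qb-\delta_\chi b,\qquad \Phi=Q\chi+\tfrac12[\chi,\chi],\qquad \tilde c=\mathcal S\chi .$$
This change of variables is invertible, also on derivatives. On $b,\Psi,\Phi$, the operator $\mathcal S$ acts as the ordinary gauge transformation $\delta_c$. Moreover $Q=\tilde Q+\delta_\chi$ on these fields, where
$$\tilde Qb=\Psi,\qquad\tilde Q\Psi=\delta_\Phi b,\qquad\tilde Q\Phi=0,\qquad \tilde Q^2=\delta_\Phi. \tag{2.5}$$

The derivation $h:\tilde c\mapsto\chi$, extended so that $[h,d]=0$, kills the forms of ghost-number zero. The bracket $[\mathcal S,h]$ counts $\chi$, $\tilde c$ and their derivatives. Hence the elements of $\mathcal L_1$ do not depend on $\chi$. Thus $\mathcal L_1$ is the space of gauge invariant functionals of $b,\Psi,\Phi$, and $Q=\tilde Q$ on it.

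In the YM model we write $\Psi=\psi$ and $\Phi=\phi$. In the gravitational model $\Psi=(\eta_{\mu\nu},\psi)$, and $\Phi$ splits into the vector field $\gamma=\bar\Phi$ and the vertical part $\phi=a(\Phi)$.

#### 2.4.1 Covariant forms

A local form $\omega(b,\Psi,\Phi)$ is *covariant* if $\delta_c\omega=-L_{\bar c}\,\omega$ for all $c\in\mathfrak a$, where $L$ is the Lie derivative. Let $\mathcal C^{s,q}$ be the space of covariant $q$-forms of SUSY-number $s$. The operators $d$, $\tilde Q$ and the contraction $\iota_\gamma$ preserve covariance.

We recall the standard description of these forms, obtained with the radial gauge and normal coordinates (see [15], section 8, and [17]). Let $T=T_xM$. Let $\nabla$ be built from $a$ and the Levi-Civita connection of $g$; in the YM model we use an auxiliary metric. The independent covariant variables span a space $W=W_0\oplus W_1\oplus W_2$, graded by SUSY-number.

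* $W_1$ and $W_2$ are spanned by the symmetrized covariant derivatives, of order $\ge0$, of $\Psi$ and of $\Phi$.
* $W_0$ is spanned by the independent components of the symmetrized covariant derivatives of the curvature $F$ and, in the gravitational model, of the Riemann tensor. Linearization identifies $W_0$ with the linear functions of $b$ and its derivatives that are invariant under linearized gauge transformations.

Let ${\rm Sym}\,W$ be the free graded commutative algebra on $W$. In the YM model, the covariant $q$-forms are the sections of $\wedge^qT^*\otimes({\rm Sym}\,W)^G$. In the gravitational model they are the elements of $(\wedge^qT^*\otimes{\rm Sym}\,W)^{SO(n)\times G}$, with constant coefficients in an oriented orthonormal frame.

#### 2.4.2 A filtration

We assign the following weights.

| | $\nabla$ | $F$ | Riemann | $\psi$ | $\phi$ | $\eta$ | $\gamma$ |
|---|---|---|---|---|---|---|---|
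| weight $\rho$ | $1$ | $1$ | $1$ | $0$ | $-1$ | $-1$ | $-2$ |

Field independent forms and the coframe have weight $0$. At fixed $s$ we have $\rho\ge-s$, and there are finitely many monomials of each weight.

Compared with the linearized expressions, the following terms all have lower weight: commutators of covariant derivatives, derivatives of coefficients, the $\tilde Q$-variations of $\nabla$ and of the frame, and the terms $\iota_\gamma F$ in $\tilde Q\psi$ and $\iota_\gamma\psi$ in $\tilde Q\phi$. Therefore
$$d=d_0+\text{lower weight},\qquad\tilde Q=Q_0+\text{lower weight}. \tag{2.6}$$
Here $d_0=dx^\mu\partial_\mu$, where the commuting derivations $\partial_\mu$ append a derivative to a variable of $W$. It raises $\rho$ by one. The derivation $Q_0$ preserves $\rho$ and is induced by the linear complex
$$0\to W_0\to W_1\to W_2\to0. \tag{2.7}$$
The first map replaces $b$ by $\Psi$. Up to signs, the second replaces $\psi_\mu$ by $\partial_\mu\phi$ and $\eta_{\mu\nu}$ by $2\partial_{(\mu}\gamma_{\nu)}$.

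By the description of $W_0$, the complex (2.7) is exact at $W_0$ and $W_1$. The image in $W_2$ contains all derivatives of $\phi$ of order at least one. It also contains all derivatives of $\gamma$ of order at least two, because
$$\partial_\mu\partial_\nu\gamma_\sigma=\partial_\mu\partial_{(\nu}\gamma_{\sigma)}+\partial_\nu\partial_{(\mu}\gamma_{\sigma)}-\partial_\sigma\partial_{(\mu}\gamma_{\nu)} .$$
Thus $W$ consists of $Q_0$-doublets and of the unpaired variables
$$\phi\quad\text{(YM model)},\qquad\quad \phi,\ \ \gamma^\mu,\ \ \lambda_{\mu\nu}=\nabla_{[\mu}\gamma_{\nu]}\quad\text{(gravitational model)}. \tag{2.8}$$
This splitting can be chosen $SO(n)$-invariant, and it involves spacetime indices only. It therefore commutes with $G$, whether or not $G$ is reductive.

We end this section with two facts needed below.

> **Proposition 2.1** Let $s\ge1$ and $q<n$. Every closed form in $\mathcal C^{s,q}$ belongs to $d\,\mathcal C^{s,q-1}$. In the YM model, every closed local $q$-form in $a,\psi,\phi$ of SUSY-number $s$ is $d$ of a local form.

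**Proof:** See appendix A.1.

> **Proposition 2.2** For $s\ge1$, the natural map from $\mathcal C^{s,p}/d\,\mathcal C^{s,p-1}$ to the part of $\mathcal L_1$ of SUSY-number $s$ is bijective.

**Proof:** See appendix A.2.

## 3 Observables and supermultiplets

### 3.1 Equivariant cohomology and the main result

Following [9], we define the space of observables as
$${\rm Obs}_N=\frac{\{\Delta\in\mathcal L_N:\ Q_I\Delta=0\ \text{ for all } I\}}{Q_1\cdots Q_N\,\mathcal L_N}. \tag{3.1}$$
For $N=1$ this is the equivariant cohomology $H(Q,\mathcal L_1)$.

For $k\ge0$, the *short multiplet* $\Sigma_k$ is the $\Lambda$-module generated by a symmetric tensor $u_{I_1\dots I_k}$ of SUSY-number $k$, with the relations
$$Q_{(I_0}u_{I_1\dots I_k)}=0. \tag{3.2}$$
In particular $\Sigma_0=\mathbb R$ is the trivial module.

Let $I^m(G)$ be the space of invariant polynomials of degree $m$ on the Lie algebra of $G$. It is zero by convention if $m$ is not an integer. Let $H^q_{(p)}(M)$ be the de Rham cohomology $H^q(M)$ for $q<p$, and let $H^p_{(p)}(M)=\Omega^p(M)/d\Omega^{p-1}(M)$. For $p=n$ these are all ordinary de Rham groups. We put
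$$\mathcal H^k=\bigoplus_{q+2m=p+k,\ \ 0\le q\le p}H^q_{(p)}(M)\otimes I^m(G)\qquad\text{(YM model)}, \tag{3.3}$$
$$\mathcal H^k=I^{(n+k)/2}\big(SO(n)\times G\big)\qquad\text{(gravitational model)}. \tag{3.4}$$

> **Theorem.** In both models, $H^k(Q,\mathcal L_1)\cong\mathcal H^k$ for $k\ge2$. For every $N\ge1$ the following hold.
>
> (i) As a $\Lambda$-module,
> $$\mathcal L_N\ \cong\ H^p_{(p)}(M)\ \oplus\ \bigoplus_{k\ge2}\mathcal H^k\otimes\Sigma_k\ \oplus\ (\text{a free module}). \tag{3.5}$$
> The first summand consists of the field independent functionals.
>
> (ii) There are no observables of SUSY-number $1\le s\le N$. For $s>N$,
> $${\rm Obs}_N^{\,s}\cong\mathcal H^k\otimes{\rm Sym}^{k-1}\mathbb R^N,\qquad k=s-N+1. \tag{3.6}$$
> A basis is given by the functionals
> $$Q_1\cdots Q_{N-1}\;w_{N\,I_2\dots I_k},\qquad 1\le I_2\le\dots\le I_k\le N, \tag{3.7}$$
> where $w$ runs over cocycles representing a basis of $H^k(Q,\mathcal L_1)$.

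The proof occupies the rest of this section.

### 3.2 Reduction to one supersymmetry generator

We begin with two lemmas on $\Lambda$-modules.

> **Lemma 1** (a) $\Sigma_k$ embeds in $\mathfrak mJ$ for a free module $J$. In particular $Q_1\cdots Q_N\Sigma_k=0$.
>
> (b) $H(Q_1,\Sigma_k)$ is one-dimensional and is spanned by $u_{1\dots1}$.
>
> (c) For $k\ge1$, the elements $Q_1\cdots Q_{N-1}u_{NI_2\dots I_k}$ with $I_2\le\dots\le I_k$ form a basis of the subspace of $\Sigma_k$ killed by all $Q_I$.

**Proof:** Let $e_I$ be the standard basis of $\mathbb R^N$ and let $K_k=\Lambda\otimes{\rm Sym}^k\mathbb R^N$. Define $\Lambda$-linear maps $\partial:K_k\to K_{k-1}$ by
$$\partial(1\otimes e_{I_1}\cdots e_{I_k})=\frac1k\sum_{j=1}^kQ_{I_j}\otimes e_{I_1}\cdots\widehat{e_{I_j}}\cdots e_{I_k}.$$
Up to signs and normalization, this is the polynomial de Rham complex in the variables $e_I$, with $Q_I=de_I$. Hence
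$$\cdots\to K_1\to K_0\to\mathbb R\to0 \tag{3.8}$$
is exact. By (3.2) we have $\Sigma_k=K_k/\partial K_{k+1}$. So $\Sigma_k\cong\partial K_k\subset\mathfrak mK_{k-1}$ for $k\ge1$, while $\Sigma_0\cong\mathbb R\,Q_1\cdots Q_N\subset\mathfrak m$. This proves (a).

In the exact sequence $0\to\Sigma_{k+1}\to K_k\to\Sigma_k\to0$, the middle term has no $Q_1$-cohomology. The connecting map is therefore bijective. It sends $u_{1\dots1}\in\Sigma_k$ to $u_{1\dots1}\in\Sigma_{k+1}$, since $Q_1\otimes e_1^k=\partial(1\otimes e_1^{k+1})$. Induction on $k$ gives (b).

The subspace of $K_{k-1}$ killed by all $Q_I$ is $Q_1\cdots Q_N\otimes{\rm Sym}^{k-1}\mathbb R^N$. The embedding $\partial$ sends $Q_1\cdots Q_{N-1}u_{NI_2\dots I_k}$ to
$$\frac{1+\#\{j\ge2:I_j=N\}}{k}\;Q_1\cdots Q_N\otimes e_{I_2}\cdots e_{I_k}.$$
The coefficient is non-zero, which proves (c). *q.e.d.*

Let $R=\mathbb R[\varepsilon^1,\dots,\varepsilon^N]$ and $R_I=R[1/\varepsilon^I]$.

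> **Lemma 2** Let $Y$ be a $\Lambda$-module of any dimension. If $Q_\varepsilon$ has no cohomology on $Y\otimes R_I$ for each $I$, then $Y$ is free.

**Proof:** See appendix A.3.

The next statement uses only the naturality properties of section 2.3.

> **Proposition 3.1** For each $k\ge0$, let $Z^k\subset\mathcal L_1$ be a space of cocycles that maps bijectively to $H^k(Q,\mathcal L_1)$. Then
> $$\mu:\ X=\bigoplus_{k\ge0}Z^k\otimes\Sigma_k\longrightarrow\mathcal L_N,\qquad w\otimes u_{I_1\dots I_k}\mapsto w_{I_1\dots I_k}$$
> is an injective map of $\Lambda$-modules, and its image has a free complement.

**Proof:** By (2.4), the $w_{I_1\dots I_k}$ obey (3.2), so $\mu$ is well defined. It commutes with $GL(N)$.

*Step 1: $\mu$ is an isomorphism in $Q_1$-cohomology.* Let $E=\sum_{I\ge2}\theta^I\partial_I$. The operator $Q_E$ counts the indices $I\ge2$ on the component fields. Since $[\partial_1,\theta^1E]=E$, we have on $\mathcal L_N$
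$$[Q_1,Q_{\theta^1E}]=\pm Q_E .$$
The $Q_1$-cohomology therefore lies in the kernel of $Q_E$. This kernel consists of the invariant functionals of the fields with no index $I\ge2$. It is $\mathcal L_1$, with $Q_1=Q$. Since $\mu(w\otimes u_{1\dots1})=w$, the claim follows from Lemma 1(b).

*Step 2: $\mu\otimes R_I$ is an isomorphism in $Q_\varepsilon$-cohomology.* By symmetry we may take $I=1$. Consider the matrix that sends $e_1$ to $\varepsilon^Je_J$ and fixes $e_2,\dots,e_N$. It is invertible over $R_1$. It acts on $X\otimes R_1$ and on $\mathcal L_N\otimes R_1$, commutes with $\mu$, and conjugates $Q_1$ into $Q_\varepsilon$. The claim thus follows from Step 1.

*Step 3: splitting.* By Lemma 1(a) there is an embedding $j:X\to J$ with $J$ free and $j(X)\subset\mathfrak mJ$. Define $Y$ by the exact sequence
$$0\to X\xrightarrow{(\mu,j)}\mathcal L_N\oplus J\to Y\to0 .$$
The complex $J\otimes R_I$ is contracted by $(\varepsilon^I)^{-1}\partial/\partial Q_I$ (no sum). By Step 2, $Y\otimes R_I$ is then acyclic. So $Y$ is free by Lemma 2, and the sequence splits. Hence there are module maps $r:\mathcal L_N\to X$ and $r':J\to X$ with
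$$r\mu+r'j=1 .$$
Now $r'j(X)\subset\mathfrak mX$ and $\mathfrak m^{N+1}=0$, so $r'j$ is nilpotent and $r\mu$ is invertible. Therefore $\mu$ is injective and $\mathcal L_N=\mu(X)\oplus\ker r$. By Step 2, $(\ker r)\otimes R_I$ is acyclic, so $\ker r$ is free by Lemma 2. *q.e.d.*

**Summary:** For every $N$, the non-free part of $\mathcal L_N$ consists of one multiplet $\Sigma_k$ for each independent class in $H^k(Q,\mathcal L_1)$.

### 3.3 The descent equations

It remains to compute $H^k(Q,\mathcal L_1)$. We first treat the two lowest degrees.

> **Proposition 3.2** $H^0(Q,\mathcal L_1)=H^p_{(p)}(M)$ and $H^1(Q,\mathcal L_1)=0$.

**Proof:** See appendix A.4.

For the higher degrees, we collect the descent equations in one complex:
$$\mathcal T=\bigoplus_{s\ge0,\ q\le p}\mathcal C^{s,q},\qquad\tilde d=\tilde Q+d+\iota_\gamma. \tag{3.9}$$
It is graded by $s+q$. In the YM model $\gamma=0$, and forms of degree above $p$ are discarded. On covariant forms $\tilde Q^2=-L_\gamma$, while $[d,\iota_\gamma]=L_\gamma$ and $[\tilde Q,\iota_\gamma]=[\tilde Q,d]=0$. Hence $\tilde d^{\,2}=0$.

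> **Proposition 3.3** For $k\ge2$, taking the $p$-form component gives an isomorphism $H^{p+k}(\tilde d,\mathcal T)\cong H^k(Q,\mathcal L_1)$.

**Proof:** The $p$-form component defines a surjective chain map from $\mathcal T$ to $(\mathcal C^{\bullet,p}/d\,\mathcal C^{\bullet,p-1},\tilde Q)$. Filter its kernel by SUSY-number. This filtration is finite in each total degree, and its graded pieces are the complexes
$$0\to\mathcal C^{s,0}\xrightarrow{d}\cdots\xrightarrow{d}\mathcal C^{s,p-1}\xrightarrow{d}d\,\mathcal C^{s,p-1}\to0 .$$
For $s\ge1$ they are exact by Proposition 2.1. For $s=0$ their cohomology lies in degrees below $p$. The kernel thus has no cohomology in degrees $\ge p$, and
$$H^{p+k}(\tilde d,\mathcal T)\cong H^k\big(\tilde Q,\ \mathcal C^{\bullet,p}/d\,\mathcal C^{\bullet,p-1}\big)\qquad(k\ge0). \tag{3.10}$$
For $k\ge2$ the right-hand side involves only SUSY-numbers $\ge1$, so Proposition 2.2 applies. *q.e.d.*

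Below we use the standard *comparison principle*. Consider a filtered chain map between complexes whose increasing filtrations are exhaustive and bounded below in each degree. If it is an isomorphism on the cohomology of the graded pieces, then it is an isomorphism in cohomology.

### 3.4 General solution for the YM model

Let $\mathcal F=F+\psi+\phi$ be the universal curvature of [2]. Equations (2.5) give $(\tilde Q+D_a)\mathcal F=0$. Hence $(\tilde Q+d)f(\mathcal F)=0$ for each $f\in I(G)=\bigoplus_mI^m(G)$.

> **Proposition 3.4** For every $k\ge0$, the map $\alpha\otimes f\mapsto\alpha\,f(\mathcal F)$ induces an isomorphism from the space (3.3) to $H^{p+k}(\tilde d,\mathcal T)$.

**Proof:** The formula defines a chain map $(\Omega^{\le p}(M)\otimes I(G),d)\to\mathcal T$. Filter both sides by form degree. On the graded pieces the map becomes
$$(\Omega^q(M)\otimes I(G),\,0)\to(\mathcal C^{\bullet,q},\tilde Q),\qquad\alpha\otimes f\mapsto\alpha\,f(\phi). \tag{3.11}$$
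Now filter (3.11) by the weight $\rho$. This replaces $\tilde Q$ by $Q_0$.

Let $h$ be the derivation that inverts $Q_0$ on the doublets of (2.7) and kills $\phi$. It commutes with $SO(n)\times G$, so it acts on covariant forms. The bracket $[Q_0,h]$ counts the doublet variables. By (2.8), the $Q_0$-cohomology therefore consists exactly of the sums of forms $\alpha f(\phi)$. Two applications of the comparison principle finish the proof. *q.e.d.*

### 3.5 General solution for the gravitational model

Let $e^a$ be the orthonormal coframe. Define
$$\pi:\mathcal T\to I(SO(n)\times G)$$
by setting to zero $e^a$ and all variables of $W$ except $\lambda$ and $\phi$.

> **Proposition 3.5** The map $\pi$ induces isomorphisms $H^{2m}(\tilde d,\mathcal T)\cong I^m(SO(n)\times G)$. The odd cohomology of $\mathcal T$ vanishes.

**Proof:** We first show that $\pi\tilde d=0$. The map $\pi$ evaluates the zero-form component at the origin of flat $\mathbb R^n$, on the following configuration: $a=0$, $\Psi=0$, $\phi$ is constant, and $\gamma$ is an infinitesimal rotation about the origin. If $\omega_q$ denotes the $q$-form component of $\omega$, the zero-form component of $\tilde d\omega$ is $\tilde Q\omega_0+\iota_\gamma\omega_1$. The first term vanishes on this configuration by (2.5), because $\Psi=0$ and $\delta_\Phi b=0$ everywhere. The second vanishes because $\gamma(0)=0$. Thus $\pi$ is a chain map to a complex with zero differential.

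Filter $\mathcal T$ by $\rho'=\rho-2q$, where $q$ is the form degree, and give $I^m$ the weight $-m$. In total degree $j$ we have $\rho'\ge-2j$. By (2.6), $d$ lowers $\rho'$, whereas $Q_0$ and $\iota_\gamma$ preserve it. The graded differential is therefore $Q_0+\iota_\gamma$.

This differential is linear on the generators. It has the doublets of (2.7) and, in addition, the doublets $e^a\mapsto\gamma^a$. By (2.8), only $\lambda$ and $\phi$ remain unpaired. The contracting homotopy commutes with $SO(n)\times G$, so the graded cohomology consists of the invariant polynomials in $(\lambda,\phi)$. The map $\pi$ is the identity on these, and the comparison principle applies. *q.e.d.*

**Proof of the Theorem:** Propositions 3.2 to 3.5 determine $H^k(Q,\mathcal L_1)$ for all $k$. Proposition 3.1 then gives (i). In a free module, every element killed by all $Q_I$ lies in the image of $Q_1\cdots Q_N$. The free summand therefore does not contribute to (3.1). Parts (a) and (c) of Lemma 1 give (ii). *q.e.d.*

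**Summary:** All observables come from invariant polynomials. In the YM model these are combined with the classes of $H_{(p)}(M)$. In the gravitational model they are invariants of $SO(n)\times G$. Higher derivatives and other tensor contractions add no further classes.

## 4 Explicit expressions

### 4.1 Yang-Mills observables

Let $A(x,\theta)$ be the superfield extending $a$. The odd components of the supercurvature at $\theta=0$ are
$$\psi_I=(\partial_IA+D_AA_I)\big|_{\theta=0},\qquad\phi_{IJ}=\tfrac12\big(\partial_IA_J+\partial_JA_I+[A_I,A_J]\big)\big|_{\theta=0}.$$
The multiplet associated with a $q$-form $\alpha$ and a polynomial $f$ is generated by the coefficients of
$$w(\varepsilon)=\int\alpha\;\big[f(F+\varepsilon^I\psi_I+\varepsilon^I\varepsilon^J\phi_{IJ})\big]_{(p-q)\text{-form}}. \tag{4.1}$$

For $N=2$, the module $\Sigma_k$ has dimension $2k+1$. It contains $k+1$ generators and $k$ observables. For example, a closed $(p-2)$-form $\alpha$ gives the three functionals
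$$w_{IJ}=\int\alpha\;{\rm Tr}(\psi_I\psi_J+2\phi_{IJ}F)$$
and the two observables $Q_1w_{21}$ and $Q_1w_{22}$.

As a counting example, take $G=SU(2)$ and $p=n=4$, with $M$ closed and of Betti numbers $b_q$. For $k\ge2$, the number of independent observables of SUSY-number $k+N-1$ is
$$\binom{k+N-2}{N-1}\,h_k,\qquad h_k=2,\ b_1,\ b_2,\ b_3\quad\text{for}\quad k\equiv0,1,2,3\pmod 4 .$$

### 4.2 Gravitational observables

Proposition 3.5 gives a test for triviality. A solution of the descent equations is trivial exactly when its zero-form component vanishes on the flat configurations used in the proof. For the equivariant characteristic forms of [10, 12], this component is, up to sign conventions, the defining polynomial evaluated on $(\lambda,\phi)$. These forms therefore represent all classes.

For pure gravity with $n=2$, the space $\mathcal H^k$ is one-dimensional for each even $k\ge2$. It corresponds to the Miller-Morita-Mumford class $\kappa_{k/2}$. For $n=4$, the invariants are the polynomials in the Pontryagin and Euler invariants. Then $\mathcal H^k$ has dimension $k/4+2$ if $4$ divides $k$, and it vanishes otherwise.

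### 4.3 Comparison with other definitions

**Strictly invariant integrands.** Definition (2.2) requires invariance up to total derivatives, as does the cocycle condition of [4]. Chern-Simons functionals thus belong to $\mathcal L_N$. This is why $k=1$ is absent from (3.5): the functional $\int{\rm Tr}\,\psi F$ is the $Q$-variation of one of them.

In the YM model one may instead work with strictly $\mathcal S$-invariant forms modulo $d$ of such forms. The proof of Proposition 3.1 applies unchanged. Equation (3.10) and Proposition 3.4 give the $N=1$ cohomology in all degrees. The non-free part is then $\bigoplus_{k\ge0}\mathcal H^k\otimes\Sigma_k$, and (3.6) and (3.7) hold for $k=1$ as well.

**Polynomials in forms.** The proof also applies to the smaller space used in [4, 9], with $\Omega(M)$ replaced by $\mathbb R$. Propositions 3.1 and 3.2 need no change. The covariant forms are now the invariant polynomials in $F,\psi,\phi,D_a\psi,D_a\phi$.

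Proposition 2.1 holds there in every form degree. For covariant forms one uses the homotopy $D_a\psi\mapsto\psi$, $D_a\phi\mapsto\phi$. For general forms one uses $d\psi\mapsto\psi$, $d\phi\mapsto\phi$. Proposition 2.2 then follows from the argument given for $p<n$ in appendix A.2. In Proposition 3.4 the doublets are $(F,D_a\psi)$ and $(\psi,D_a\phi)$.

The Theorem thus holds in that space with $\mathcal H^k=I^{(p+k)/2}(G)$. For $\alpha=1$, the functionals (3.7) built from (4.1) are, up to normalization, those of equation (4.36) in [9]. They exhaust the $N$-equivariant cohomology, which answers the question left open there. For $N=1$ this contains the main result of [4].

## 5 Concluding remarks

The classification for $N$ generators follows from the one for a single generator, without solving any multi-descent equations. The reason is that all vector fields of the odd coordinates act on the gauge invariant functionals. The problem for one generator reduces in turn to the linear complex (2.7).

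The Theorem has a further consequence for $N\ge2$. By (3.7), every supersymmetric element of $\mathcal L_N$ of positive SUSY-number equals $Q_1\cdots Q_{N-1}\Delta'$ for a *gauge invariant* $\Delta'$. By $GL(N)$ symmetry, it is then exact with respect to each single generator. So a local functional of positive SUSY-number cannot be both invariant under all generators and non-trivial for one of them. The classes that are non-trivial for $Q_\varepsilon$ are the $w(\varepsilon)$, which lie at the other end of the short multiplets.

Our results are local and classical. A non-trivial local class may become trivial once non-local functionals are allowed. For instance, some generalized Miller-Morita-Mumford classes vanish in odd dimensions [18]. We have not treated gauge-fixing multiplets, an independent Lorentz connection, or quantum corrections.

## A Proofs of the auxiliary statements

### A.1 Proof of Proposition 2.1

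Let $\mathcal D=\mathbb R[\partial_1,\dots,\partial_n]$, where the $\partial_\mu$ are the spacetime derivations of section 2.4.2. It acts on $W$, and on ${\rm Sym}\,W$ by the Leibniz rule. This action commutes with $G$. We have $W_1\oplus W_2=\mathcal D\otimes U$, where $U$ is spanned by the undifferentiated components of $\Psi$ and $\Phi$.

Let $Y_s$ be the part of $({\rm Sym}\,W)^G$ of SUSY-number $s\ge1$. Consider the map
$$\sigma:Y_s\to\big((\mathcal D\otimes U)\otimes{\rm Sym}\,W\big)^G,\qquad\sigma(y)=\frac1s\sum_zs_z\;z\otimes\frac{\partial y}{\partial z}.$$
Here $z$ runs over bases of $W_1$ and $W_2$, and $s_z\in\{1,2\}$ is its SUSY-number. Let $\mathcal D$ act on the target by the Leibniz rule. Then $\sigma$ is $\mathcal D$-linear, because each $\partial_\mu$ acts linearly on each $W_i$. Multiplication is also $\mathcal D$-linear, and it is a left inverse of $\sigma$ by Euler's identity. So $Y_s$ is a direct summand of the target.

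Next consider the map
$$\mathcal D\otimes(U\otimes{\rm Sym}\,W)\to(\mathcal D\otimes U)\otimes{\rm Sym}\,W,\qquad r\otimes u\otimes y\mapsto r\cdot(u\otimes y).$$
It is triangular with respect to the number of derivatives on $u$, with the identity on the diagonal. Hence it is bijective. It also commutes with $G$. The target of $\sigma$ is therefore isomorphic to the free $\mathcal D$-module $\mathcal D\otimes(U\otimes{\rm Sym}\,W)^G$.

The Koszul complex $(\wedge^\bullet T^*\otimes\mathcal D,\ dx^\mu\partial_\mu)$ is exact in degrees below $n$. The same then holds for $(\wedge^\bullet T^*\otimes Y_s,\ d_0)$.

This complex splits by weight into finite-dimensional complexes of $SO(n)$-modules. Since $SO(n)$ is compact, they admit equivariant homotopies in degrees below $n$. Exactness therefore passes to sections of the associated bundles (YM model) and to $SO(n)$-invariants (gravitational model).

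Now let $\omega\in\mathcal C^{s,q}$ be closed, with $q<n$. By (2.6), its part of highest weight is $d_0$-closed, so it equals $d_0\beta$ with $\beta$ covariant. Then $\omega-d\beta$ is closed and has lower weight. The weights are bounded below, so iteration proves the first assertion.

For the second assertion, fix a background connection $a_0$. Let $W$ be spanned by the symmetrized background covariant derivatives of $a-a_0$, $\psi$ and $\phi$, and let the weight be the number of derivatives. The operator $d$ preserves the polynomial degree. In each polynomial degree the preceding argument applies, without taking $G$-invariants. Here we use that an exact sequence of finite rank vector bundles is exact on smooth sections. *q.e.d.*

### A.2 Proof of Proposition 2.2

*The case $p=n$.* Let $\omega$ be a local $n$-form of SUSY-number $s\ge1$. Euler's identity and integration by parts give
$$s\,\omega=\Psi\cdot\frac{\delta\omega}{\delta\Psi}+2\,\Phi\cdot\frac{\delta\omega}{\delta\Phi}+d\beta, \tag{A.1}$$
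where the derivatives are Euler-Lagrange derivatives.

Suppose that $\omega$ defines a gauge invariant functional. The fields $\Psi$ and $\Phi$ transform linearly, and independently of $b$. Hence the first variation of the functional with respect to them is invariant, if the compactly supported test fields are transformed in the same way. The test fields are arbitrary, so the Euler-Lagrange derivatives transform as the dual densities. The first two terms on the right of (A.1) are therefore covariant. This proves surjectivity.

If $\omega$ is covariant, we can integrate by parts with $\nabla$, so that $\beta$ is covariant. If $\omega$ is also $d$ of a local form, its Euler-Lagrange derivatives vanish and $\omega=d\beta/s$. This proves injectivity.

*The case $p<n$ (YM model).* An exact covariant form is closed, so it lies in $d\,\mathcal C^{s,p-1}$ by Proposition 2.1. Thus injectivity holds in all degrees.

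Let $\omega$ represent an element of $\mathcal L_1$. Then $\mathcal S\omega$ is exact, so $\mathcal S\,d\omega=0$ and $d\omega$ is covariant. By injectivity in degree $p+1$, we have $d\omega=d\omega'$ with $\omega'$ covariant. The form $\omega-\omega'$ is closed, hence exact by the second part of Proposition 2.1. This proves surjectivity. *q.e.d.*

### A.3 Proof of Lemma 2

We use the extended Čech complex of the variables $\varepsilon^I$, which is exact:
$$0\to R\to\bigoplus_IR_I\to\bigoplus_{I<J}R_{IJ}\to\cdots\to R_{1\dots N}\to R^-\to0. \tag{A.2}$$
The subscripts indicate which variables are inverted. The module $R^-$ is spanned by the Laurent monomials in which every exponent is negative. It therefore lies in $\varepsilon$-degrees $\le-N$.

Tensor (A.2) with $Y$ over $\mathbb R$. Regard each term as a complex with differential $Q_\varepsilon$, graded by the degree in $\varepsilon$. The $N$ middle terms are acyclic, by the hypothesis and the exactness of localization. Splitting (A.2) into short exact sequences gives
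$$H^1(Q_\varepsilon,Y\otimes R)\cong H^{1-N}(Q_\varepsilon,Y\otimes R^-)=0 .$$
The last group vanishes because $R^-$ has no elements of degree $1-N$.

Applying ${\rm Hom}_\Lambda(\,\cdot\,,Y)$ to the free resolution (3.8) produces the complex $(Y\otimes R,Q_\varepsilon)$. Hence ${\rm Ext}^1_\Lambda(\mathbb R,Y)=0$.

Every cyclic $\Lambda$-module has a finite filtration with quotients $\mathbb R$. So ${\rm Ext}^1_\Lambda(\Lambda/\mathfrak j,Y)=0$ for every left ideal $\mathfrak j$, and $Y$ is injective by Baer's criterion. Finally, $\Lambda$ is a finite-dimensional local Frobenius algebra. Over a Frobenius algebra, injective modules are projective ([19], §15). Over a local ring, projective modules are free. *q.e.d.*

### A.4 Proof of Proposition 3.2

Fix a background field $b_0$. In the original $N=1$ variables, all fields form doublets:
$$(b-b_0,\ Qb),\qquad(\chi,\ Q\chi),\qquad(c,\ Qc).$$
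Let $\omega_t$ be obtained from a local form $\omega$ by multiplying all of these by $t\in[0,1]$. This is defined in the gravitational model too, because the Riemannian metrics form a convex set.

Let $\kappa$ be the derivation that sends the second member of each doublet to the first, with $[\kappa,d]=0$. Then $[Q,\kappa]$ generates the rescaling. With $h\omega=\int_0^1(\kappa\omega)_t\,dt/t$ we obtain
$$\omega-\omega_0=Qh\omega+hQ\omega,\qquad[h,d]=0. \tag{A.3}$$
This identity holds on all local functionals, gauge invariant or not, and of any ghost-number.

Since $h$ lowers the SUSY-number, a $Q$-closed functional of SUSY-number $0$ is field independent. A field independent form that is $d$ of a local form is $d$ of a field independent one, as one sees by setting $t=0$. This gives $H^0(Q,\mathcal L_1)=H^p_{(p)}(M)$.

Let $\Delta\in\mathcal L_1$ be $Q$-closed and of SUSY-number $1$. By (A.3), $\Delta=Q\Delta'$ with $\Delta'=h\Delta$. Then $Q\,\mathcal S\Delta'=-\mathcal S\Delta=0$. So $\mathcal S\Delta'$ is $Q$-closed and of SUSY-number $0$, hence independent of all fields and ghosts. It has ghost-number $1$, so it vanishes. Thus $\Delta'\in\mathcal L_1$ and $H^1(Q,\mathcal L_1)=0$. *q.e.d.*

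## References

[1] E. Witten, Commun. Math. Phys. 117 (1988) 353.

[2] L. Baulieu and I.M. Singer, Nucl. Phys. B (Proc. Suppl.) 5B (1988) 12.

[3] S. Ouvry, R. Stora and P. van Baal, Phys. Lett. B220 (1989) 159.

[4] J.L. Boldo, C.P. Constantinidis, F. Gieres, M. Lefrançois and O. Piguet, *Observables in topological Yang-Mills theories*, hep-th/0303053.

[5] J.H. Horne, Nucl. Phys. B318 (1989) 22.

[6] F. Delduc, N. Maggiore, O. Piguet and S. Wolf, *Note on constrained cohomology*, hep-th/9605158.

[7] R. Dijkgraaf and G. Moore, *Balanced topological field theories*, hep-th/9608169.

[8] R. Zucchini, *Basic and equivariant cohomology in balanced topological field theory*, hep-th/9804043.

[9] C.P. Constantinidis, O. Piguet and W. Spalenza, *Observables in topological Yang-Mills theories with extended shift supersymmetry*, hep-th/0502244.

[10] S. Wu, J. Geom. Phys. 12 (1993) 205; F. Thuillier, *Some remarks on topological 4d-gravity*, hep-th/9707084.

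[11] C.P. Constantinidis, A. Deandrea, F. Gieres, M. Lefrançois and O. Piguet, *Symmetries and observables in topological gravity*, gr-qc/0402036.

[12] R. Ferreiro Pérez, *Equivariant characteristic forms on the bundle of connections*, math-ph/0307022; *Local anomalies, local equivariant cohomology and the variational bicomplex*, math-ph/0607005.

[13] D. Kochan and P. Ševera, *Differential gorms, differential worms*, math/0307303.

[14] I.N. Bernstein, I.M. Gelfand and S.I. Gelfand, Funct. Anal. Appl. 12 (1978) 212; A. Aramova, L.L. Avramov and J. Herzog, Trans. Amer. Math. Soc. 352 (2000) 579.

[15] G. Barnich, F. Brandt and M. Henneaux, *Local BRST cohomology in gauge theories*, Phys. Rep. 338 (2000) 439.

[16] I.M. Anderson and J. Pohjanpelto, *On the cohomology of invariant variational bicomplexes*, Acta Appl. Math. 41 (1995) 3.

[17] M. Atiyah, R. Bott and V.K. Patodi, Invent. Math. 19 (1973) 279; D.B.A. Epstein, J. Diff. Geom. 10 (1975) 631.

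[18] J. Ebert, *A vanishing theorem for characteristic classes of odd-dimensional manifold bundles*, J. reine angew. Math. 684 (2013) 1.

[19] T.Y. Lam, *Lectures on Modules and Rings*, Springer, 1999.
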